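# Nearest Neighbor Decoding and Pilot-Aided Channel Estimation Beyond the Etkin–Tse Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pre-log achievable with nearest neighbor decoding and pilot-aided channel estimation over non-coherent, stationary, Gaussian MIMO fading channels with $n_t$ transmit and $n_r$ receive antennas. Let $\mu$ be the measure of the support of the Doppler spectrum. Asyhari, Koch and Guillén i Fàbregas showed that such receivers essentially achieve the Etkin–Tse bound, which never exceeds $1/(4\mu)$. We show that superimposed pilots and successive decoding achieve $\max_{m\le n_t}\min\{m,n_r(1-m\mu)\}$, which is about four times as large for large arrays. We then show that the shape of the spectrum matters. For suitable multiband spectra, a single-stage receiver approaches the pre-log $(1-\mu)n_tn_r/(n_t+n_r)$, which grows linearly with the array size. Finally, we prove a converse for arbitrary spectra. When $n_t\mu\ge\log n_t$, no spectrum, code or receiver exceeds this value by more than $2+\log n_t$.

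## I. Introduction

A receiver that knows the fading can support the pre-log $\min(n_t,n_r)$ over a multiple-input multiple-output (MIMO) channel [1], [2]. It only needs to select the codeword that lies closest to the channel output after fading. In practice the fading is estimated from pilots, and the same rule is applied with the estimate. We ask how large a pre-log receivers of this kind can achieve, and how it compares with that of the non-coherent capacity.

For stationary Gaussian fading whose spectrum has a support of measure $\mu$, the capacity pre-log under a peak constraint is $1-\mu$ if there is one receive antenna [3], [4]. For MIMO channels, the best published lower bound that we know of is due to Etkin and Tse [5]. A matching upper bound was claimed in [6], but Theorem 1 below shows that it does not hold in general. For correlated *block* fading, additional receive antennas are known to raise the pre-log [7]–[9]. Those results exploit the nonlinear map from input and fading to output, and they do not cover stationary fading.

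Nearest neighbor decoding with an imperfect fading estimate was analyzed in [10], [11]. Asyhari, Koch and Guillén i Fàbregas [12] included the estimator in the analysis. For spectra supported on $[-\lambda_D,\lambda_D]$, their main theorem states that equally spaced pilots achieve the pre-log
$$
m\left(1-\frac{m}{\lfloor 1/(2\lambda_D)\rfloor}\right),\qquad m=\min(n_t,n_r). \tag{1}
$$
This equals the Etkin–Tse bound when $1/(2\lambda_D)$ is an integer.

In this work, we improve on (1) in three ways.

1. Unequally spaced pilots remove the rounding and the restriction to an interval.
2. Superimposed pilots and successive nearest neighbor decoding exceed the Etkin–Tse bound, and in several cases they achieve the capacity pre-log.
3. We determine, up to a logarithmic term, the largest capacity pre-log among all spectra with a given $\mu$. Nearest neighbor decoding attains it up to that term.

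Several ingredients are borrowed. Superimposed pilots appear in [13], decoded symbols serve as pilots in [5], and our pilot patterns are the multicoset patterns of [14]. The expression $\min\{m,n_r(1-m\mu)\}$ is the dimension count familiar from [7]–[9], and subharmonicity is applied to Jacobians in [8]. The multiband scheme is a form of interference alignment [15]. The converse is modeled on Cauchy–Davenport inequalities for products of linear codes [16], and it uses a bits-back argument [17].

Section II gives the channel model and the schemes. Section III treats the pre-log that is achievable for every spectrum, and Section IV treats the dependence on the spectrum. Sections V–VII contain the proofs, and Section VIII concludes.

## II. System Model and Transmission Scheme

The channel output at time $k$, normalized by the signal-to-noise ratio $\rho$, is
$$
y_k=H_kx_k+\rho^{-1/2}z_k . \tag{2}
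$$
The noise vectors $z_k$ are i.i.d. $\mathcal{CN}(0,I_{n_r})$. The $n_rn_t$ entries of $\{H_k\}$ are independent, stationary, circularly symmetric Gaussian processes of unit variance with a common power spectral density $f$. Fading, noise and input are independent, and the average input power is at most one. Constant factors in the power do not affect pre-logs and are ignored. Logarithms are natural.

Frequencies are taken modulo one. We write
$$
\mathcal S=\{\lambda: f(\lambda)>0\},\qquad \mu=|\mathcal S|\in(0,1).
$$
We call $f$ *regular* if the closure of $\mathcal S$ also has measure $\mu$. This holds whenever $\mathcal S$ is a finite union of intervals. In particular it holds in the setting of [12], where $\mu=2\lambda_D$.

Codewords extend over many blocks of length $T$. Within a block, $\|\cdot\|$ denotes the Euclidean norm over all times and entries. For a set $\mathcal U$ of frequencies, $\mathcal B(\mathcal U)\subset\mathbb C^T$ is the span of the tones $(e^{2\pi \mathrm i jk/T})_k$ with $j/T\in\mathcal U$.

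Suppose that a stationary process $h$ of variance at most one has its spectrum at distance at least $\delta$ from the complement of $\mathcal U$. Its correlation with each normalized tone outside $\mathcal U$ has mean square at most $1/(4T\delta^2)$. Hence
$$
\mathsf E\,\mathrm{dist}\big(h,\mathcal B(\mathcal U)\big)^2\le 1/(4\delta^2) \tag{3}
$$
for every $T$. We call the component of $h$ orthogonal to $\mathcal B(\mathcal U)$ its *leakage*.

Let $q$ be a prime dividing $T$. A *periodic set* is a union of residue classes modulo $q$. The transmitter uses $m\le n_t$ antennas and disjoint periodic sets $\mathcal P_1,\dots,\mathcal P_m$. The pilot $p_k$ is the unit vector $e_t$ if $k\in\mathcal P_t$, and it is zero if $k$ lies in none of these sets. All codebooks have i.i.d. entries, uniform on the unit disc.

Given a known sequence $\bar x$, the channel estimator is the least-squares interpolator
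$$
\hat H=\arg\min_{H'\in\mathcal B(\mathcal U)^{n_r\times m}}\ \sum_k\|y_k-H'_k\bar x_k\|^2, \tag{4}
$$
where $\mathcal U$ is a neighborhood of $\mathcal S$. It is linear in the outputs. We consider two schemes.

*Multiplexed pilots.* The input is $p_k$ at the pilot times and a data vector $s_k$ at all other times. The receiver applies (4) with $\bar x=p$. It then selects the codeword that minimizes $\sum\|y_k-\hat H_ks_k\|^2$ over the data times.

*Superimposed pilots with $J$ stages.* The input is
$$
x_k=p_k+\sum_{j=1}^J\alpha_js_{j,k},\qquad \alpha_1^2=\rho^{-2^{-J}},\quad \alpha_{j+1}=\alpha_j^2, \tag{5}
$$
where $s_1,\dots,s_J$ are independent codewords. Note that $\alpha_{J+1}^2=1/\rho$. At stage $j$, the receiver applies (4) with $\bar x=p+\sum_{i<j}\alpha_is_i$. Let $P$ be the orthogonal projection onto
$$
\mathcal V(\bar x)=\{(H'_k\bar x_k)_k: H'\in\mathcal B(\mathcal U)^{n_r\times m}\}.
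$$
The receiver forms the residual $r=y-\hat H\bar x=(I-P)y$. It selects the codeword $s_j$ that minimizes the sum over blocks of
$$
\big\|r-\alpha_j(I-P)\hat Hs_j\big\|^2 . \tag{6}
$$
Here $\hat H$ acts separately at each time. Thus every stage consists of a linear estimator, a linear filter and a nearest neighbor decoder.

## III. The Pre-Log

A scheme *achieves the pre-log $d$* if, for every $\varepsilon>0$, its parameters can be chosen so that its achievable rates satisfy $\liminf_{\rho\to\infty}R(\rho)/\log\rho\ge d-\varepsilon$. Rates are per channel use, pilots included. The capacity pre-log is $\Pi_C=\limsup_{\rho\to\infty}C(\rho)/\log\rho$.

With the number of active antennas optimized, the bound of [5] reads
$$
\Pi_C\ge\Pi_{\rm ET}:=\max_{0\le m\le\min(n_t,n_r)}m(1-m\mu).
$$
It is at least (1) and at most $1/(4\mu)$. Define
$$
\Pi_0:=\max_{0\le m\le n_t}\ \min\{m,\ n_r(1-m\mu)\}.
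$$

**Theorem 1.** *Let $f$ be regular.*

*(a) Multiplexed pilots achieve the pre-log $\Pi_{\rm ET}$.*

*(b) Superimposed pilots with $J$ stages achieve the pre-log $(1-2^{-J})\Pi_0$. Hence, with $J$ free, they achieve $\Pi_0$.*

*Proof:* See Section V.

We always have $\Pi_0\ge\Pi_{\rm ET}$. The inequality is strict whenever $\Pi_{\rm ET}$ is attained at some $m<n_r$. Moreover,
$$
\Pi_0\ge\min\left\{n_t,\left\lfloor \frac{n_r}{1+n_r\mu}\right\rfloor\right\},
$$
so large arrays achieve $\lceil1/\mu\rceil-1$.

Theorem 3(a) below gives $\Pi_C\le\min\{n_t,n_r(1-\mu)\}$. The scheme therefore achieves the capacity pre-log if $n_t=1$, if $n_r=1$, or if $n_t\le n_r(1-n_t\mu)$. In the last case it achieves the coherent pre-log $n_t$, so the pilots cost nothing.

The table compares the bounds in the setting of [12], with $m$ optimized in (1).

| $n_t$ | $n_r$ | $\lambda_D$ | (1) | $\Pi_{\rm ET}$ | $\Pi_0$ | upper bound |
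|---|---|---|---|---|---|---|
| 1 | 2 | 0.3 | 0 | 0.4 | 0.8 | 0.8 |
| 2 | 4 | 0.125 | 1 | 1 | 2 | 2 |
| 16 | 64 | 0.025 | 5 | 5 | 15 | 16 |

## IV. The Shape of the Spectrum

Both $\Pi_{\rm ET}$ and $\Pi_0$ depend on $f$ only through $\mu$, and both remain bounded as the arrays grow. The capacity pre-log behaves differently. A few narrow spectral components outside the main band, however weak, can carry the data to frequencies that the main band does not disturb.

Let $A=n_r/\gcd(n_t,n_r)$ and $B=n_t/\gcd(n_t,n_r)$.

**Theorem 2.** *Let $\mu_0\in(0,1)$ and $w=(1-\mu_0)/(A+B)$. Let $f=f_0+\sum_{j=1}^{A+B-1}f_j$ with nonnegative terms. Suppose that $f_0$ vanishes outside $[-\mu_0,0]$, and that each $f_j$ with $j\ge1$ has positive integral and vanishes outside $[jw-\delta,jw+\delta]$. Then pilot tones, a linear estimator and one stage of nearest neighbor decoding achieve the pre-log*
$$
(1-\mu_0)\frac{n_tn_r}{n_t+n_r}-c\,\delta,
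$$
*where $c$ depends only on $n_t$ and $n_r$.*

*Proof:* See Section VI.

For $n_t=n_r$, one narrow band suffices. The next theorem holds for all codes and receivers, and it does not require regularity.

**Theorem 3.** *For every power spectral density $f$, the following hold.*

*(a) $\Pi_C\le\min\{n_t,\ n_r(1-\mu)\}$.*

*(b) For every $\varepsilon\in[0,\mu]$,*
$$
\Pi_C\le\frac{n_tn_r}{n_t+n_r}\left(1-\mu+\varepsilon+\frac1{n_t}+e^{-n_t\varepsilon}\right).
$$

*(c) If $\mathcal S$ is an interval, then $\Pi_C\le1+(1+1/\mu)\log n_r$.*

*Proof:* See Section VII.

**Corollary 1.** *Let $\Pi^\star(\mu)$ be the supremum of $\Pi_C$ over all spectra with $|\mathcal S|=\mu$. If $n_t\mu\ge\log n_t$, then*
$$
0\ \le\ \Pi^\star(\mu)-(1-\mu)\frac{n_tn_r}{n_t+n_r}\ \le\ \frac{n_r}{n_t+n_r}\,(2+\log n_t).
$$
*The value $(1-\mu)n_tn_r/(n_t+n_r)$ is approached by nearest neighbor decoding with pilot-aided channel estimation.*

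*Proof:* For the lower bound, let $\delta\to0$ in Theorem 2 with $\mu_0=\mu-2\delta(A+B-1)$. For the upper bound, take $\varepsilon=(\log n_t)/n_t$ in Theorem 3(b). ∎

The ratio of the two bounds on $\Pi^\star(\mu)$ tends to one as $n_t\to\infty$, uniformly in $n_r$.

Theorem 3(c) shows that the MIMO capacity pre-log is not a function of $\mu$, in contrast to the case of one receive antenna. For example, let $n_t=n_r=64$ and $\mu=1/2$. Then $\Pi_{\rm ET}=1/2$, and every interval spectrum has $\Pi_C<13.5$. Two-band spectra achieve pre-logs arbitrarily close to $16$, and no spectrum exceeds $19.1$.

## V. Proof of Theorem 1

We first study the interpolator, and then the rates of nearest neighbor decoding. Constants $c>0$ and $O(\cdot)$ may depend on $f$, the numbers of antennas and the fixed design parameters, but not on $T$ or $\rho$.

### A. Linear Interpolator

A *coset* is a set of $q$ frequencies of the form $\lambda+q^{-1}\mathbb Z$. For a measurable set $\mathcal E$, let $K_{\mathcal E}$ be the $T\times T$ matrix with entries $\int_{\mathcal E}e^{2\pi\mathrm i(k-l)\lambda}d\lambda$.

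**Lemma 1.** *Let $\mathcal P$ be a periodic set with $i$ residues.*

1. *If every coset contains at most $i$ points of $\mathcal U$, then $\sum_{k\in\mathcal P}|h_k|^2\ge c\|h\|^2$ for all $h\in\mathcal B(\mathcal U)$.*
2. *If every coset contains at least $i$ points of $\mathcal E$, then the principal submatrix of $K_{\mathcal E}$ on $\mathcal P$ is at least $cI$.*
3. *If $i<\mu q$ and $k\notin\mathcal P$, then the variance of a fading coefficient at time $k$, given its values at all times in $\mathcal P$, is at least $c$.*

*Proof:* See Appendix A.

Fix $m\ge1$ with $m\mu<1$, and fix $\varepsilon\in(0,\mu)$ with $m(\mu+2\varepsilon)<1$. By regularity, the closure of $\mathcal S$ lies in a finite union $\mathcal U$ of open intervals with $|\mathcal U|<\mu+\varepsilon$. For a large prime $q$, every coset contains between
$$
a_-=\lfloor(\mu-\varepsilon)q\rfloor\quad\text{and}\quad a_+=\lceil(\mu+2\varepsilon)q\rceil
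$$
points of $\mathcal U$. Also $a_+\le b:=\lfloor q/m\rfloor$.

Each $\mathcal P_t$ is given $a_+$ residues in part (a) and $b$ residues in part (b). We take $T\ge\rho$. Write $H=H^{\mathcal B}+H^{\rm leak}$, where $\mathsf E\|H^{\rm leak}\|^2=O(1)$ by (3).

By Lemma 1.1, the map $H'\mapsto H'p$ is bounded below on $\mathcal B(\mathcal U)^{n_r\times m}$. With multiplexed pilots, the outputs at the pilot times equal $H^{\mathcal B}p$ up to an error of mean energy $O(T/\rho)$. Hence
$$
\mathsf E\|\hat H-H\|^2=O(T/\rho). \tag{7}
$$

With superimposed pilots, $\sup_k\|\bar x_k-p_k\|=O(\alpha_1)$. For large $\rho$, the map $H'\mapsto H'\bar x$ is therefore bounded below as well. At stage $j$, the output equals $H^{\mathcal B}\bar x$ up to an error of mean energy $O(T\alpha_j^2)$. Hence
$$
\mathsf E\|\hat H-H\|^2=O(T\alpha_j^2),\qquad \|P-P^\circ\|_{\rm op}=O(\alpha_1), \tag{8}
$$
where $P^\circ$ is the projection onto $\mathcal V(p)$.

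### B. Achievable Rates

Let $\nu_\tau(G)$ be the number of singular values of $G$ that are at least $\tau$. We say that a family of random matrices $G^\circ$, indexed by $T$, has *rank at least $d$* if
$$
\lim_{\tau\downarrow0}\ \liminf_{T\to\infty}\ \mathsf E\,\nu_\tau(G^\circ)/T\ \ge\ d .
$$

**Lemma 2.** *Suppose that each block carries a vector $s$ of $O(T)$ codeword symbols, that the receiver computes a vector $r$ and a matrix $G$ in each block, and that the triples $(s,r,G)$ form a stationary ergodic sequence. Suppose that, as $\rho\to\infty$, we have $T\to\infty$, $\alpha/\sigma\to\infty$ and*
$$
\mathsf E\|r-Gs\|^2=O(T\sigma^2),\qquad \mathsf E\|G/\alpha-G^\circ\|_F^2=o(T),
$$
*where $G^\circ$ has rank at least $d$. Then minimizing $\sum\|r-Gs\|^2$ over the codebook achieves the rate $(d-o(1))\log(\alpha^2/\sigma^2)$.*

*Proof:* We use the generalized mutual information argument of [10]–[12]. The pair $(r,G)$ may depend on the transmitted codeword, but it is independent of every other codeword $s'$. The density of $s'$ is at most $e^{O(T)}$ times the standard Gaussian density. Thus
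$$
\mathsf E\big[e^{-\|r-Gs'\|^2/\sigma^2}\,\big|\,r,G\big]\le \frac{e^{O(T)}}{\det(I+G^\dagger G/\sigma^2)}.
$$
Markov's inequality, the union bound and the ergodic theorem show that the rate
$$
\frac1T\,\mathsf E\log\det(I+G^\dagger G/\sigma^2)-O(1)
$$
is achievable. By Weyl's inequality,
$$
\nu_{\tau/2}(G/\alpha)\ge\nu_\tau(G^\circ)-4\tau^{-2}\|G/\alpha-G^\circ\|_F^2 .
$$
Each singular value counted on the left contributes at least $\log\big(\tau^2\alpha^2/(4\sigma^2)\big)$ to the log-determinant. Let $\rho\to\infty$ and then $\tau\to0$. ∎

The ergodicity assumption holds in all our applications, because a Gaussian process with a spectral density is mixing.

The next lemma shows that the filter in (6) preserves enough of the data.

**Lemma 3.** *With superimposed pilots, the operator $s\mapsto(I-P^\circ)Hs$ has rank at least*
$$
d=\frac{mb}{q}\min\Big\{m,\ n_r\Big(1-\frac{a_-}{b}\Big)\Big\}-mn_r\frac{a_+-a_-}{q}.
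$$

*Proof:* Consider the map $(H',s)\mapsto H'p+Hs$, with $H'$ expanded in normalized tones. We exhibit a square submatrix $W$ with $\mathsf E\log|\det W|\ge-O(T)$. It is a direct sum of blocks $W_t$, where $W_t$ involves only the times in $\mathcal P_t$ and column $t$ of $H'$.

Fix $t$, and arrange the $b$ residues of $\mathcal P_t$ cyclically. Assign consecutive runs of $a_-$ residues to the receive antennas $r=1,\dots,n_r$. This defines periodic sets $\mathcal Q_r\subset\mathcal P_t$.

Call the row $(r,k)$ with $k\in\mathcal P_t$ *free* if $k\notin\mathcal Q_r$. The numbers $n_k$ of free rows at different times differ by at most one. Therefore the average of $\min(m,n_k)$ over $\mathcal P_t$ is $\min\{m,n_r(1-a_-/b)\}$.

The block $W_t$ has two groups of rows and columns.

- For each $r$, take the rows $(r,k)$ with $k\in\mathcal Q_r$. As columns, take $a_-$ tones of $H'(r,t)$ from each coset. By Lemma 1.1, this square matrix has all singular values bounded below by a constant.
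- For each $k\in\mathcal P_t$, take $\min(m,n_k)$ free rows and equally many entries of $s_k$.

Write $H=H^\circ+H^1$, where row $r$ of $H^1$ is the conditional mean of row $r$ of $H$ given its values on $\mathcal Q_r$. The two parts are independent and circularly symmetric. The function $\zeta\mapsto\log|\det W_t(H^\circ+\zeta H^1)|$ is subharmonic. Averaging over $|\zeta|=1$ gives
$$
\mathsf E\log|\det W_t(H)|\ge\mathsf E\log|\det W_t(H^\circ)|.
$$

Row $r$ of $H^\circ$ vanishes on $\mathcal Q_r$, so $W_t(H^\circ)$ is block triangular. The second group contributes square submatrices of the matrices $H_k^\circ$. Their entries are independent Gaussians. The variance of an entry depends only on its row, and it is at least $c$ by Lemma 1.3. Hence $\mathsf E\log|\det W|\ge-O(T)$.

The number of singular values of $W$ below $\tau<1$ is at most
$$
\frac{\|W\|_F^2-\log|\det W|}{\log(1/\tau)},
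$$
whose mean is $O(T)/\log(1/\tau)$. Passing from $W$ to the full map does not decrease $\nu_\tau$.

Restricting the adjoint of the full map to $\mathcal V(p)^\perp$ decreases $\nu_\tau$ by at most $\dim\mathcal V(p)\le mn_ra_+T/q$. The restriction is the adjoint of $(I-P^\circ)H$. Finally, the size of $W$ is
$$
\frac Tq\Big(mn_ra_-+mb\min\{m,n_r(1-a_-/b)\}\Big),
$$
and the lemma follows. ∎

### C. The Pre-Log

*Part (a).* Let $m\le n_r$. Take $r$ to be the outputs at the data times, $G=\hat H$ and $G^\circ=H$. The matrices $H_k$ have a fixed law and almost surely have rank $m$. So $G^\circ$ has rank at least $m(1-ma_+/q)$.

The symbols are bounded, so (7) allows us to apply Lemma 2 with $\alpha=1$ and $\sigma^2=1/\rho$. Letting $q\to\infty$ and $\varepsilon\to0$ gives the pre-log $m(1-m\mu)$.

*Part (b).* By the union bound, we may analyze stage $j$ with the correct $\bar x$. Let $G=\alpha_j(I-P)\hat H$. Since $(I-P)H^{\mathcal B}\bar x=0$,
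$$
r-Gs_j=(I-P)\Big[\alpha_j(H-\hat H)s_j+H\sum_{i>j}\alpha_is_i+H^{\rm leak}\bar x+\rho^{-1/2}z\Big].
$$
By (8), the mean energy of this vector is
$$
O\big(T(\alpha_j^4+\alpha_{j+1}^2+1/\rho)\big)=O(T\alpha_{j+1}^2).
$$
Also by (8), $\mathsf E\|G/\alpha_j-(I-P^\circ)H\|_F^2=O(T\alpha_1^2)$.

Lemmas 2 and 3 now give the rate $(d-o(1))\log(\alpha_j^2/\alpha_{j+1}^2)$ at stage $j$. These rates sum to
$$
(d-o(1))\log(\alpha_1^2\rho)=(d-o(1))(1-2^{-J})\log\rho .
$$
As $q\to\infty$ and $\varepsilon\to0$, the number $d$ tends to $\min\{m,n_r(1-m\mu)\}$. Maximizing over $m$ proves Theorem 1. ∎

## VI. Proof of Theorem 2

Put $D=n_tA=n_rB$. We may assume that $(5D+6)\delta<w$, since otherwise the claim is trivial for a suitable $c$. Let $T\ge\rho^2$ and $\omega=\lfloor wT\rfloor/T$. *Slot $i$* is the frequency band $[i\omega,(i+1)\omega)$.

Write $H=\sum_{j\ge0}H^{(j)}$, with independent components of spectra $f_j$. For $j\ge1$, put $C_j(k)=e^{-2\pi\mathrm ij\omega k}H^{(j)}_k$. By (3), up to leakage of mean energy $O(1)$:

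- each $C_j$ has its frequencies in $[-2\delta,2\delta]$;
- $H^{(0)}$ has its frequencies in $[-\mu_0-\delta,\delta]$.

### A. The Effective Channel

The transmitter sends
$$
x_k=\sum_{i=0}^{A-1}e^{2\pi\mathrm i\,i\omega k}u_i(k),
$$
where each $u_i(k)\in\mathbb C^{n_t}$ has its frequencies in $[3\delta,\omega-3\delta]$. The receiver keeps the slots $l=A,\dots,A+B-1$ and shifts each of them to baseband.

Apart from leakage, $H^{(0)}x$ has its frequencies in $[-\mu_0+2\delta,A\omega-2\delta]$. Since $(A+B)\omega\le1-\mu_0$, it misses the retained slots.

Component $j\ge1$ moves slot $i$ to slot $i+j$. Contributions with $i+j\ge A+B$ also miss the retained slots, even modulo one, because $(2A+B-1)\omega\le1+(A-1)\omega$.

Stack the $u_i$ into $u(k)\in\mathbb C^D$, and stack the retained outputs into $v(k)\in\mathbb C^D$. Then
$$
v=\tilde{\mathbf C}u+e,\qquad \mathbf C(k)=\big[C_{l-i}(k)\big]_{A\le l<A+B,\ 0\le i<A}. \tag{9}
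$$
Here $\tilde{\mathbf C}$ is $\mathbf C$ without its leakage. The error $e$ is a filtered version of the noise and of the leakage multiplied by $x$. For inputs of bounded power, $\mathsf E\|e\|^2=O(T/\rho)$.

The $D\times D$ matrix $\mathbf C(k)$ has a law that does not depend on $k$. We claim that it is almost surely nonsingular. The entries of the $C_j(k)$ are independent nondegenerate Gaussians, so one nonsingular example suffices.

Choose distinct nonzero numbers $\zeta_1,\dots,\zeta_D$. Choose maps $r(\cdot)$ and $t(\cdot)$ on $\{1,\dots,D\}$ that take each receive antenna $B$ times and each transmit antenna $A$ times. Set
$$
C_j=\sum_{n=1}^D\zeta_n^{\,j}\,e_{r(n)}e_{t(n)}^{\sf T}.
$$
Then $\mathbf C$ is the product of two square matrices, with entries $\zeta_n^{\,l}\mathbf 1\{r=r(n)\}$ and $\zeta_n^{-i}\mathbf 1\{t=t(n)\}$. Up to permutations and nonzero scalings, each is a direct sum of Vandermonde matrices. This proves the claim.

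### B. Achievable Rates and Pre-Logs

Let $u=u^{\rm p}+u^{\rm d}$. For $n=1,\dots,D$, entry $n$ of the pilot $u^{\rm p}$ is a unit-amplitude tone at the first multiple of $1/T$ above $(5n-2)\delta$. The data $u^{\rm d}$ carry one codeword symbol on each normalized tone in $[(5D+3)\delta,\omega-3\delta]$, in each of the $D$ entries.

After multiplication by $\tilde{\mathbf C}$, the pilots and the data occupy disjoint bands. Band-pass filtering and demodulation around pilot $n$ return column $n$ of $\tilde{\mathbf C}$, plus a filtered version of $e$. The resulting estimate satisfies
$$
\mathsf E\|\hat{\mathbf C}-\mathbf C\|^2=O(T/\rho).
$$

Put $r=v-\hat{\mathbf C}u^{\rm p}$, and let $G$ map the codeword symbols to $\hat{\mathbf C}u^{\rm d}$. Then
$$
r-Gs=e+(\tilde{\mathbf C}-\hat{\mathbf C})u .
$$
The estimation error has two parts.

- The part caused by noise is independent of $u$. It contributes mean energy $O(T/\rho)$.
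- The part caused by leakage contributes $O\big(\mathsf E\sup_k\|u(k)\|^4\big)$. Since $\mathsf E\|u(k)\|^8=O(1)$, this is $O(\sqrt T)=O(T/\rho)$.

Let $G^\circ$ map the symbols to $\mathbf Cu^{\rm d}$. It is the restriction of multiplication by $\mathbf C(k)$ to a subspace of dimension $DT(w-(5D+6)\delta)+O(1)$. The expected fraction of singular values of $\mathbf C(k)$ below $\tau$ vanishes as $\tau\to0$. Hence $G^\circ$ has rank at least $D(w-(5D+6)\delta)$.

Apply Lemma 2 with $\alpha=1$ and $\sigma^2=1/\rho$. Since $Dw=(1-\mu_0)n_tn_r/(n_t+n_r)$, Theorem 2 follows. ∎

## VII. Proof of Theorem 3

Write $M=n_t$, $N=n_r$ and $L=\log\rho$. In this section, $T$ is the length of the whole codeword. We rescale (2) so that the noise has unit variance and the input has average power $\rho$. By Fano's inequality, it suffices to bound $I(X;Y)$.

We derive two bounds. The first says that the rate is small if the unknown fading fills most dimensions of the output. The second says that the input has little entropy if the fading fills few dimensions. A weighted sum of the two gives part (b).

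### A. Preliminaries

*Peak power.* Let $\mathcal Z$ be the set of times with $\|x_k\|^2>\rho L$. Its expected size is at most $T/L$. Revealing $\mathcal Z$ costs at most $T\log2$. By Jensen's inequality, the outputs at these times carry at most
$$
TN\max_{p\le1/L}p\log(1+\rho/p)=O(T)
$$
nats. We may therefore set these inputs to zero and assume that $\|x_k\|^2\le\rho':=\rho L$.

*Log-determinants.* For an array $X$ with rows $x_k^{\sf T}$ and columns $\xi_t$, define
$$
C_{\mathcal E}(X)=I+\sum_t\mathrm{diag}(\xi_t)K_{\mathcal E}\,\mathrm{diag}(\xi_t)^\dagger,\qquad F_{\mathcal E}(X)=\log\det C_{\mathcal E}(X),
$$
$$
\Psi(X)=\sum_k\log(1+\|x_k\|^2).
$$
For $\mathcal E\subset[0,1)$, Hadamard's inequality gives $0\le F_{\mathcal E}\le\Psi$. We use two further facts.

First, $\log\det(I+U+V)\le\log\det(I+U)+\log\det(I+V)$ for $U,V\succeq0$. Szegő's theorem [18] gives $\log\det(I+\rho'K_{\mathcal E})=T|\mathcal E|\log(1+\rho')+o(T)$. Together they imply, uniformly over arrays of peak power $O(\rho')$,
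$$
|F_{\mathcal E}(X)-F_{\mathcal E'}(X)|\le M\,|\mathcal E\triangle\mathcal E'|\,T\log\rho'+O(T). \tag{10}
$$

Second, rounding the entries of $X$ to Gaussian integers changes $F_{\mathcal E}$ and $\Psi$ by $O(T)$. For $F_{\mathcal E}$, this follows from $\log\det(I+2U+2V)\le T\log2+\log\det(I+U)+2\operatorname{tr}V$.

*Choice of a spectral set.* Fix $\eta>0$. Choose $c_0\in(0,1]$ such that $\mathcal E_0=\{f\ge c_0\}$ has measure at least $\mu-\eta$.

The fraction of the coset of $\lambda$ that lies in $\mathcal E_0$ tends to $|\mathcal E_0|$ in $L^1$ as $q\to\infty$. Indeed, averaging over cosets is an $L^1$ contraction, and the convergence is clear for continuous functions.

Hence, for a large prime $q$, there is a measurable set $\mathcal E$ with exactly $a=\lfloor\mu q\rfloor$ points in each coset and $|\mathcal E\triangle\mathcal E_0|\le2\eta$. We abbreviate $F=F_{\mathcal E}$ and $K=K_{\mathcal E}$.

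We write $u\lesssim v$ if $u-v\le\gamma TL$, where $\gamma$ does not depend on the input law and tends to zero when we let successively $T\to\infty$, $\rho\to\infty$, $q\to\infty$ and $\eta\to0$.

The main tool is the following lemma. In it, $\mathsf H$ denotes discrete entropy, and $Q_{\mathcal P}$ denotes the rows of $Q$ with indices in $\mathcal P$.

**Lemma 4.** *Let $\mathcal E$ contain exactly $a\ge1$ points of every coset. Let $Q$ be a random $T\times M$ array of Gaussian integers whose rows have mean energy $O(\rho')$. Then*
$$
\mathsf EF_{\mathcal E}(Q)\ge\frac aq\,\mathsf E\Psi(Q)-O(T). \tag{11}
$$
*Moreover, there is a periodic set $\mathcal P$ with fewer than $a$ residues such that, for all integers $0\le b\le a$,*
$$
\mathsf H(Q_{\mathcal P^c})\le M\,\mathsf E\Big[F_{\mathcal E}(Q)-\frac{a-b}q\Psi(Q)\Big]+\Big(1+\frac Mq\Big)^{-b}MT\log\rho'+O(T). \tag{12}
$$

*Proof:* See Appendix B.

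### B. Two Bounds on the Mutual Information

Given $X$, choose integers $\ell_k\ge0$ that minimize
$$
F(X')+(1-1/L)\sum_k\ell_k,\qquad x'_k=e^{-\ell_k/2}x_k .
$$
Comparison with $\ell=0$ gives $\sum_k\ell_k=O(TL)$. Hence $\mathsf H(\ell)=O(T\log L)$ and
$$
F(X)\ge F(X')+\sum_k\ell_k-O(T),\qquad \Psi(X)\le\Psi(X')+\sum_k\ell_k. \tag{13}
$$

Let $C=C_{\mathcal E}(X')$. Increasing $\ell_k$ by one multiplies $\det C$ by $e^{-1}\big(1+(e-1)(C^{-1})_{kk}\big)$. Minimality therefore gives
$$
(C^{-1})_{kk}\ge\frac{e^{1/L}-1}{e-1}\ge\frac1{2L}\quad\text{for all }k. \tag{14}
$$
Let $Q$ be $X'$ rounded to Gaussian integers.

Split the fading into independent parts $H=H'+H''$, where $H'$ has spectral density $c_0\mathbf 1_{\mathcal E_0}$. Then $I(X;Y)\le h(Y|H'')-h(Y|X,H'')$, and (10) gives
$$
h(Y|X,H'')\gtrsim N\,\mathsf EF(X). \tag{15}
$$

*First bound.* Revealing the integers $\lfloor\log(1+\|x_k\|^2)\rfloor$ costs $O(T\log L)$ nats. The Gaussian bound on each output then gives $h(Y|H'')\lesssim N\,\mathsf E\Psi(X)$. With (13) and (15),
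$$
I(X;Y)\lesssim N\,\mathsf E[\Psi(Q)-F(Q)]. \tag{16}
$$

*Second bound.* Reveal $\ell$ and $Q$. Multiply $y_k$ by $e^{-\ell_k/2}$, and subtract the known term $H''_kQ_k$, where $Q_k$ is row $k$ written as a column. What remains is $H'_kQ_k$ plus an error of mean energy $O(1)$.

At each receive antenna, compare this remainder with the Gaussian law of covariance $C_{\mathcal E_0}(Q)$. The expected quadratic form is $O(T)$. Thus
$$
h(Y|\ell,Q,H'')\le N\,\mathsf E\Big[\sum_k\ell_k+F_{\mathcal E_0}(Q)\Big]+O(T).
$$
With (10), (13) and (15), we obtain
$$
I(X;Y)\lesssim \mathsf H(Q). \tag{17}
$$

Part (a) follows from (17), since $\mathsf H(Q)\lesssim MTL$, and from (16) and (11).

### C. The Entropy of the Input

Let $\mathcal P$ be the set given by Lemma 4. We show that the rows $Q_{\mathcal P}$ are almost determined by the other rows and one auxiliary vector, whatever the number of antennas.

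Given $X'$, draw $\beta\in\mathbb C^T$ from $\mathcal{CN}(0,C^{-1}+I/\rho')$. Then $I(Q;\beta)\le T\log(1+\rho')$. Also $\mathsf E|\beta_k|^2\le2$, and $\mathsf E\log|\beta_k|^2\ge-O(\log L)$ by (14).

Let $\xi_t$ be the columns of $X'$, and put $v_t=\mathrm{diag}(\xi_t)^\dagger\beta$. Then
$$
\sum_t\mathsf E\,v_t^\dagger Kv_t=\mathsf E\operatorname{tr}\big[(C^{-1}+I/\rho')(C-I)\big]\le2T. \tag{18}
$$

Let $U$ be an independent array whose entries are uniform on the unit square at the times in $\mathcal P$ and zero at all other times. Redefine $v_t$ using $Q+U$ in place of $X'$. Since $K\preceq I$, the left side of (18) remains $O(T)$.

Given $\beta$ and $Q_{\mathcal P^c}$, the part of $v_t$ outside $\mathcal P$ is known. Let $v_t^*$ minimize $v^\dagger Kv$ among all vectors with this part. By Lemma 1.2,
$$
c\|v_t-v_t^*\|^2\le v_t^\dagger Kv_t .
$$
So the parts of the $v_t$ on $\mathcal P$ have conditional differential entropy at most $O(T)$. Dividing by the $\beta_k$ gives
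$$
\mathsf H(Q_{\mathcal P}|Q_{\mathcal P^c},\beta)=h\big((Q+U)_{\mathcal P}\,\big|\,Q_{\mathcal P^c},\beta\big)\le O(T\log L).
$$

Therefore $\mathsf H(Q)\lesssim TL+\mathsf H(Q_{\mathcal P^c})$. Applying (12) with $b=\lfloor\varepsilon q\rfloor$, we get
$$
\mathsf H(Q)\lesssim M\,\mathsf E[F(Q)-(\mu-\varepsilon)\Psi(Q)]+\big(1+Me^{-M\varepsilon}\big)TL. \tag{19}
$$

### D. The Pre-Log

Divide (16) by $N$. Combine (17) with (19) and divide by $M$. When the two inequalities are added, $F(Q)$ cancels:
$$
\Big(\frac1M+\frac1N\Big)I(X;Y)\lesssim(1-\mu+\varepsilon)\,\mathsf E\Psi(Q)+\Big(\frac1M+e^{-M\varepsilon}\Big)TL .
$$
Since $\Psi(Q)\lesssim TL$, this proves part (b).

For part (c), we may assume that $N\ge2$, by part (a). Let $F_\theta$ denote $F_{[0,\theta)}$. It is invariant under shifts of the interval. For $U,V,W\succeq0$,
$$
\log\det(I+U+V+W)+\log\det(I+V)\le\log\det(I+U+V)+\log\det(I+V+W).
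$$
These two facts show that $F_\theta(X)$ is concave in $\theta\ge0$. As $F_0=0$,
$$
F_{\mu+\theta}(X)\le(1+\theta/\mu)F_\mu(X). \tag{20}
$$

Take $\theta=a'/q<1$ with an integer $a'\ge1$. The interval $[0,\theta)$ contains exactly $a'$ points of each coset. Apply (12) with $b=a'$ to the rounded *output*, which has $N$ columns. Bound the entropy of its rows in $\mathcal P$ by $N\theta T\log\rho'+O(T)$. This gives
$$
h(Y)\lesssim N\,\mathsf EF_\theta(Y)+(N\theta+Ne^{-N\theta})TL .
$$

The convolution $\mathbf 1_{[0,\theta)}*f$ is at most one, and it is supported on an interval of length $\mu+\theta$. Jensen's inequality for $\log\det$, applied conditionally on $X$, thus gives
$$
\mathsf EF_\theta(Y)\le\mathsf EF_{\mu+\theta}(X)+O(T).
$$
By (10) and (15), $h(Y|X)\gtrsim N\,\mathsf EF_\mu(X)$. With (20), we conclude that
$$
I(X;Y)\lesssim\big(N\theta(1+1/\mu)+Ne^{-N\theta}\big)TL .
$$
Choosing $a'$ so that $\theta\to(\log N)/N$ proves part (c). ∎

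## VIII. Conclusion

Nearest neighbor decoding with pilot-aided channel estimation is not limited by the Etkin–Tse bound. For every regular spectrum, superimposed pilots and successive decoding achieve $\max_m\min\{m,n_r(1-m\mu)\}$. This is the capacity pre-log if one side has a single antenna or if $n_t\le n_r(1-n_t\mu)$. For the most favorable spectra, a single decoding stage approaches $(1-\mu)n_tn_r/(n_t+n_r)$, and this is optimal to first order as $n_t$ grows.

Two questions are not settled here. We do not determine $\Pi^\star(\mu)$ exactly, since Corollary 1 leaves a gap of at most $2+\log n_t$. Outside the cases just listed, we also do not show that nearest neighbor decoding achieves the exact capacity pre-log of a given spectrum.

## Appendix A: Proof of Lemma 1

By Chebotarev's theorem [19], every square submatrix of $\Omega=[e^{2\pi\mathrm ilj/q}]_{0\le l,j<q}$ is nonsingular when $q$ is prime. Every submatrix of $\Omega$ thus has full rank, and its smallest singular value is at least a constant depending on $q$. Let $\mathcal P_0$ be the set of residues of $\mathcal P$.

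1) Group the tones of $h$ by cosets. On the residue class $l$,
$$
h_k=\sum_{\lambda\in[0,1/q)}e^{2\pi\mathrm i\lambda k}\sum_j\Omega_{lj}\,\hat h(\lambda+j/q),
$$
where $\lambda$ runs over multiples of $1/T$. Different $\lambda$ give orthogonal sequences on each residue class. For each $\lambda$, the submatrix of $\Omega$ involved has $i$ rows and at most $i$ columns, so it is bounded below.

2) Let $v$ be supported on $\mathcal P$, and let $\hat v_l$ be the Fourier transform of its part on the class $l$. Then
$$
v^\dagger K_{\mathcal E}v=\int_0^{1/q}\sum_{j:\,\lambda+j/q\in\mathcal E}\Big|\sum_{l\in\mathcal P_0}\overline{\Omega_{lj}}\,\hat v_l(\lambda)\Big|^2d\lambda .
$$
There are at least $i$ indices $j$. So the integrand is at least a constant times $\sum_l|\hat v_l(\lambda)|^2$, whose integral is $\|v\|^2/q$.

3) Let $k_0$ be the residue of $k$. In the spectral representation, the error of any linear predictor is at least
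$$
\int_0^{1/q}\min_{(c_l)}\ \sum_jf(\lambda+j/q)\Big|\Omega_{k_0j}-\sum_{l\in\mathcal P_0}c_l\Omega_{lj}\Big|^2d\lambda .
$$
Since $i<\mu q$, the cosets with at least $i+1$ points of $\mathcal S$ form a set of positive measure. On this set the integrand is positive, by Chebotarev's theorem. There are finitely many pairs $(k_0,\mathcal P_0)$, so the bound is uniform. ∎

## Appendix B: Proof of Lemma 4

Consider an auxiliary observation
$$
o_k=Q_k^{\sf T}g_k+z_k,
$$
where the $M$ columns of $g$ are i.i.d. $\mathcal{CN}(0,K_{\mathcal E})$ and $z$ is white noise of unit variance. For a periodic set $\mathcal P$, put
$$
\phi(\mathcal P)=I(g;o\,|\,g_{\mathcal P},Q).
$$
Then $\phi\ge0$ and $\phi(\emptyset)=\mathsf EF_{\mathcal E}(Q)$.

Fix $\mathcal P$ with fewer than $a$ residues. Let $\Sigma^0$ be the covariance of $g$ given $g_{\mathcal P}$. Let $\Sigma\preceq\Sigma^0$ be its covariance given $(g_{\mathcal P},o,Q)$, which depends only on $Q$. Let $\Sigma_k$ be the $M\times M$ block of $\Sigma$ at time $k$.

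*Step 1: Increments of $\phi$.* Let $\mathcal R$ be a residue class outside $\mathcal P$. By the chain rule,
$$
\phi(\mathcal P)-\phi(\mathcal P\cup\mathcal R)=I(g_{\mathcal R};o\,|\,g_{\mathcal P},Q).
$$
By Lemma 1.2, applied to $\mathcal P\cup\mathcal R$, the covariance of $g_{\mathcal R}$ given $g_{\mathcal P}$ is at least $cI$. Keeping only the observations on $\mathcal R$ gives
$$
\phi(\mathcal P)-\phi(\mathcal P\cup\mathcal R)\ge\sum_{k\in\mathcal R}\mathsf E\log(1+\|Q_k\|^2)-O(T). \tag{21}
$$
Alternatively, bound the posterior entropy of $g_{\mathcal R}$ by the sum over its times. This gives
$$
\phi(\mathcal P)-\phi(\mathcal P\cup\mathcal R)\ge-\sum_{k\in\mathcal R}\mathsf E\log\det\Sigma_k-O(T). \tag{22}
$$

*Step 2: A description of $Q$.* Given $Q$, draw $M$ independent vectors from $\mathcal{CN}(0,\Sigma+I/\rho')$, and call the collection $\Phi$. Comparing with the fixed law $\mathcal{CN}(0,\Sigma^0+I/\rho')$ gives
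$$
I(Q;\Phi)\le M\,\mathsf E\log\frac{\det(\Sigma^0+I/\rho')}{\det(\Sigma+I/\rho')}\le M\phi(\mathcal P).
$$
The last step is data processing. The expected logarithm is the conditional information that $o$ carries about a noisy copy of $g$.

Let $\Phi_k$ be the $M\times M$ matrix whose rows are the time-$k$ components of the $M$ vectors. The posterior variance of $Q_k^{\sf T}g_k$ is at most the noise variance, so $\mathsf E\|\Phi_kQ_k\|^2=O(1)$. The same bound holds after adding to $Q_k$ an independent vector $U_k$ with entries uniform on the unit square. Hence
$$
\mathsf H(Q_k|\Phi)=h(Q_k+U_k|\Phi)\le O(1)-\mathsf E\log|\det\Phi_k|^2\le O(1)-\mathsf E\log\det\Sigma_k .
$$
Summing over $k\notin\mathcal P$ and using (22), we get
$$
\mathsf H(Q_{\mathcal P^c})\le M\phi(\mathcal P)+\sum_{\mathcal R\not\subset\mathcal P}\big[\phi(\mathcal P)-\phi(\mathcal P\cup\mathcal R)\big]+O(T). \tag{23}
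$$

*Step 3: A recursion.* Let $\phi_i$ be the average of $\phi(\mathcal P)$ over all periodic sets with $i$ residues. Averaging (21) gives
$$
\phi_i-\phi_{i+1}\ge\frac1q\,\mathsf E\Psi(Q)-O(T),\qquad 0\le i<a .
$$
Therefore
$$
0\le\phi_i\le\mathsf E\Big[F_{\mathcal E}(Q)-\frac iq\Psi(Q)\Big]+O(T),\qquad 0\le i\le a. \tag{24}
$$
The case $i=a$ is (11).

Let $\mathcal P$ minimize $\mathsf H(Q_{\mathcal P^c})$ among periodic sets with fewer than $a$ residues. Let $\Gamma$ be this minimum, less a uniform bound on the $O(T)$ term in (23). Averaging (23) gives
$$
\Gamma\le M\phi_i+q(\phi_i-\phi_{i+1}),\qquad 0\le i<a .
$$
Equivalently,
$$
\Gamma-M\phi_i\le\Big(1+\frac Mq\Big)^{-1}(\Gamma-M\phi_{i+1}).
$$
Iterating from $i=a-b$, and using $\phi_a\ge0$, yields
$$
\Gamma\le M\phi_{a-b}+\Big(1+\frac Mq\Big)^{-b}\Gamma .
$$
Finally, $\Gamma\le\mathsf H(Q)\le MT\log\rho'+O(T)$. Together with (24), this proves (12). ∎
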